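\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ww}{\omega}
\newcommand{\vv}{\overline{\omega}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title{Counting Quaternary Hermitian Self-Dual Codes
of Length 18 without a Computer Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harada, Lam, Munemasa and Tonchev showed by computer that there are
245 classes of Hermitian self-dual codes of length 18 over $GF(4)$,
of which 55, 159, 30 and 1 have minimum weight 2, 4, 6 and 8,
respectively. This theorem is derived here from Burnside's lemma and a
two-term recurrence, by arithmetic that can be done by hand. There is no
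search, no equivalence test and no computation of an automorphism group.
The only earlier classification used is Huffman's uniqueness theorem for
the extremal code, which splits the number 31 as $30+1$.
A direct proof is also given that the rows of a generalized Hadamard
matrix $H(6,3)$ span a self-dual code. The same authors' count of 85
matrices $H(6,3)$ is not reproved.
\end{abstract}

\section{Introduction}

Write $GF(4)=\{0,1,\ww,\vv\}$, and give $GF(4)^n$ the Hermitian form
$(x,y)=\sum x_iy_i^2$. A subspace $C$ with $C=C^\perp$ is a
{\em Hermitian self-dual code}, or simply a self-dual code, of length $n$.
Its length and all its weights are even. Two codes are {\em equivalent}
if they lie in one orbit of the group $M_n$ of monomial matrices over
$GF(4)$, and $\Aut(C)$ is the stabilizer of $C$ in $M_n$.

Self-dual codes were classified for $n\le14$ in \cite{MOSW} and for $n=16$
in \cite{CPS}. Huffman \cite{Huffman} treated length 18 and minimum weight
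8. Harada, Lam, Munemasa and Tonchev \cite[Theorem 6]{HLMT} settled length
18 by generating neighbors with {\sc Magma}, sorting them into classes, and
checking the orders of 245 automorphism groups against the mass formula.
Length 20 was treated in the same way \cite{HM}. We know of no earlier proof
for length 18 that avoids a computer search.

In this paper, we prove \cite[Theorem 6]{HLMT} by counting the classes
instead of constructing them. Section \ref{Sec:Fix} finds the number of
self-dual codes fixed by a monomial matrix. Section \ref{Sec:B} applies
Burnside's lemma, and gives a signed version of it that counts the codes with
no word of weight 4. The two formulas are evaluated in Section \ref{Sec:18}.
In Section \ref{Sec:H} we prove \cite[Theorem 5]{HLMT}, which links the codes
to generalized Hadamard matrices, without elementary divisors.
Our method yields no generator matrices, and it does not give the other
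enumeration in \cite{HLMT}, that of the 85 matrices $H(6,3)$ and their 53
nets. For the 85 matrices we know only computer proofs \cite{HLMT,LOS}.

Counting codes by Burnside's lemma goes back to Slepian \cite{Slepian}.
The closest earlier work is that of Hou \cite{Hou}, who counts binary
self-orthogonal codes through an action on generator matrices.
The decomposition in Lemma \ref{lem:prod} is classical \cite{Wall}.
Submodule counts of the kind in Lemma \ref{lem:rec} are studied with
Hall--Littlewood polynomials by Shen and Van Peski \cite{SVP}.
Organizing codes by their words of weight 4 is the method of \cite{CPS},
and the configurations in Lemma \ref{lem:swap} are familiar from that work
(see also \cite[Section 11.5]{RS}).

\section{Self-dual codes fixed by a monomial matrix}
\label{Sec:Fix}

A {\em Lagrangian} of a nondegenerate Hermitian space over $GF(q^2)$ is a
subspace $L$ with $L=L^\perp$. We use the following standard facts
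\cite[Chapter 10]{Taylor}. A space of dimension $m$ has an orthonormal basis,
and it has $((-q)^m-1)(1-(-q)^{m-1})$ nonzero isotropic vectors. It has
$\prod_{i=1}^{m/2}(q^{2i-1}+1)$ Lagrangians if $m$ is even, and none if $m$
is odd.

\begin{lem}\label{lem:rec}
Let $q$ be a power of $2$. The number of Lagrangians fixed by a unipotent
unitary map $u$ over $GF(q^2)$ depends only on its Jordan type $\lambda$.
Denote it by $f_q(\lambda)$. If the largest part of $\lambda$ is $r\ge2$ and
occurs $m$ times, then
\begin{equation}\label{rec}
f_q(\lambda)=(-q)^{m-1}f_q(\lambda')+\bigl(1-(-q)^{m-1}\bigr)f_q(\lambda''),
\end{equation}
where $\lambda'$ arises by lowering one part $r$ to $r-2$, and $\lambda''$
by lowering two parts $r$ to $r-1$. For $m=1$ the second term is absent.
\end{lem}
\begin{proof}
Choose $\theta$ with $\theta+\overline\theta=1$. The map
$N=(u+1)(\theta u+\overline\theta)^{-1}$ is self-adjoint and nilpotent of
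type $\lambda$, and it has the same invariant subspaces as $u$. We prove the
statement for self-adjoint nilpotent maps, by induction on the dimension of
the space $V$. The case $N=0$ was recalled above.

The $m$-dimensional space $Y=N^{r-1}V$ carries the nondegenerate Hermitian
form $[w,N^{r-1}y]=(w,y)$. Let $\chi(w)$ be the average of $\psi([w,w])$
over the nontrivial additive characters $\psi$ of $GF(q)$. The sum of $\chi$
over a nondegenerate space of dimension $k$ is $(-q)^k$, because for each
$\psi$ an orthonormal coordinate contributes the factor $1-(q+1)$.

Let $L$ be an invariant Lagrangian of $V$. The orthogonal complement of
$N^{r-1}L$ in $Y$ is $L\cap Y$, which contains $N^{r-1}L$. If
$e=\dim N^{r-1}L$, the sum of $\chi$ over $L\cap Y$ is therefore
$q^{2e}(-q)^{m-2e}=(-q)^m$. Summing over $L$ gives
\begin{equation}\label{dc}
((-q)^m-1)\,\#\{L\}=\sum_{0\ne w\in Y}\chi(w)\,\#\{L\mid w\in L\}.
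\end{equation}

Let $w=N^{r-1}y\ne0$. Then $Nw=0$ and $(w,w)=0$, so the $L$ containing $w$
correspond to the invariant Lagrangians of $w^\perp/\la w\ra$. Since
$w^\perp\supseteq\ker N^{r-1}$, the space $N^j(w^\perp)$ has codimension 1
in $N^jV$ for $0\le j\le r-1$. It contains $w$ if $j\le r-2$, and for
$j=r-1$ it contains $w$ exactly when $(w,y)=0$. These ranks show that
$w^\perp/\la w\ra$ has type $\lambda''$ if $[w,w]=0$, and type $\lambda'$
otherwise. The sum of $\chi(w)$ over all $w\ne0$ is $(-q)^m-1$, and the
vectors with $[w,w]=0$ contribute $((-q)^m-1)(1-(-q)^{m-1})$ to it.
Now divide (\ref{dc}) by $(-q)^m-1$.
\end{proof}

For $g\in M_n$, let $\Fix(g)$ be the number of self-dual codes fixed by $g$.
Write the length of a cycle of $g$ as $lm$, where $l$ is a power of 2 and
$m$ is odd. On the coordinates of this cycle, $g$ has minimal polynomial
$(X^m-\varepsilon)^l$, where $\varepsilon\in GF(4)$ and $\varepsilon^l$ is
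the product of the entries along the cycle. We say that the cycle has
{\em type} $(l,m,\varepsilon)$. It gives one Jordan block of size $l$ for
each root of $X^m-\varepsilon$.

\begin{lem}\label{lem:prod}
The number $\Fix(g)$ is a product with one factor for each orbit of
$\alpha\mapsto\alpha^{-2}$ on the eigenvalues of $g$. Suppose that the orbit
of $\alpha$ has size $d$, and that $g$ has Jordan type $\lambda$ at $\alpha$.
If $d$ is odd, the factor is $f_{2^d}(\lambda)$. If $d$ is even, it is the
number of invariant subspaces of a unipotent matrix of type $\lambda$ over
$GF(2^d)$.
\end{lem}
\begin{proof}
The primary components of $g$ correspond to the orbits of
$\alpha\mapsto\alpha^4$, and an invariant subspace is the sum of its
intersections with them. The form pairs the component of $\alpha$ only with
that of $\alpha^{-2}$. The semisimple and unipotent parts of $g$ are powers of
$g$, and the former makes the component of $\alpha$ a vector space over
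$K=GF(4)(\alpha)$.

If $d$ is odd, the component is paired with itself, $K=GF(4^d)$, and
$\alpha^{2^d}=\alpha^{-1}$. The form is then the trace of a Hermitian form
over $K$, and Lemma \ref{lem:rec} applies to the unipotent part.
If $d$ is even, then $K=GF(2^d)$ and there are two mutually dual, totally
isotropic components. An invariant Lagrangian of their sum consists of any
invariant subspace of the first together with its annihilator in the second.
\end{proof}

For even $d$ we need only the types $1$, $2$, $1^2$, $21$ and $1^3$.
Over $GF(q)$ these have
\begin{equation}\label{sub}
2,\quad 3,\quad q+3,\quad 2q+4,\quad 2q^2+2q+4
\end{equation}
invariant subspaces, respectively.

\section{Burnside's lemma and words of weight 4}
\label{Sec:B}

A {\em tetrad} is a one-dimensional space spanned by a word of weight 4.
Join two tetrads of a self-dual code $C$ if their supports meet.
By a {\em component} we now mean a connected component of this graph.

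\begin{lem}\label{lem:swap}
Two distinct tetrads in one component are interchanged by an automorphism of
$C$ that is the identity outside their supports.
\end{lem}
\begin{proof}
If the coordinates are scaled so that $z\in C$ consists of four ones, then a
double transposition of its support changes each word of $z^\perp$ by a
multiple of $z$. Hence it preserves $C$, and every subcode containing $z$.

Suppose that the tetrads $\la v\ra$ and $\la w\ra$ meet. By orthogonality,
we may take $(v,w)$ on the union of the supports to be
\[
(111100,\ 001111),\qquad (11110,\ 01\ww\vv1)\qquad\text{or}\qquad
(1111,\ 11\ww\ww).
\]
In the first two cases $z=v+w$ has weight 4. After scaling, one of its double
transpositions interchanges the supports of $v$ and $w$. It preserves
$\la v,w\ra$, so it interchanges the two tetrads. In the third case
$\la1100,0011\ra$ is a direct summand of $C$, and its automorphisms induce
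all permutations of its three tetrads.

Suppose next that they are at distance 2, with common neighbor $\la z\ra$.
We may take $v=11110000$, $z=00111100$ and $w=00001111$. The double
transpositions $(15)(26)$ and $(37)(48)$ belong to $v+z$ and $z+w$, and their
product is the required automorphism. Finally, a tetrad that meets $w$ meets
$z$ or $v+z+w$, and both of these meet $v$. So distance 3 does not occur.
\end{proof}

Let $a_n$ be the number of classes of self-dual codes of length $n$, and let
$c_n$ be the number of those with no word of weight 4. Put $a_0=c_0=1$.
Take an indeterminate for each type of cycle, and let $p_k$ be the average of
the three indeterminates for cycles of length $k$. Let $\Phi$ be the linear
map that sends the monomial recording the cycles of $g$ to $\Fix(g)$.
It is applied to power series in $t$ term by term.

\begin{lem}\label{lem:B}
We have
\begin{align}
\sum_n a_nt^n&=\Phi\Bigl(\exp\sum_{k\ge1}\frac{p_kt^k}{k}\Bigr),\label{A}\\
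\sum_n c_nt^n&=\Phi\Bigl(\exp\sum_{k\ge1}
\Bigl(\frac{p_kt^k}{k}-\frac{(p_k^2+p_{2k})t^{4k}}{2k}\Bigr)\Bigr).\label{C}
\end{align}
\end{lem}
\begin{proof}
By Burnside's lemma, $a_n$ is the average of $\Fix(g)$ over $M_n$. For a given
underlying permutation, the products along the cycles are independent and
uniform. So (\ref{A}) follows from the exponential formula for the cycle
indices of the symmetric groups.

For (\ref{C}) we evaluate in two ways the sum
\[
S=\frac1{|M_n|}\sum_{(C,T,g)}(-1)^{\cyc(g,T)}.
\]
Here $C$ is a self-dual code, $T$ is a possibly empty set of tetrads of $C$
with pairwise disjoint supports, $g$ preserves $C$ and $T$, and $\cyc(g,T)$
is the number of cycles of $g$ on $T$. The summand is $(-1)^{|T|}$ times the
sign of $g$ on $T$.

First fix $C$, put $A=\Aut(C)$, and denote stabilizers by subscripts.
The class of $C$ contributes
$|A|^{-1}\sum_T\sum_{g\in A_T}(-1)^{\cyc(g,T)}$.
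If $T$ has two tetrads in one component, then $A_T$ induces a transposition on
$T$ by Lemma \ref{lem:swap}, and the inner sum vanishes. Any other $T$ picks
one tetrad from each member of a set $J$ of components. By Lemma
\ref{lem:swap}, the subgroup of $A$ fixing every component is transitive on
the $T$ with a given $J$. Hence there are $|A_J:A_T|$ such $T$, and $A_T$ and
$A_J$ induce the same group on $J$. The contribution thus equals
\[
\frac1{|A|}\sum_{g\in A}\ \sum_{J:\,Jg=J}(-1)^{\cyc(g,J)}.
\]
The inner sum has a factor $1-1$ for each cycle of $g$ on the components.
It is 1 if $C$ has no tetrad, and 0 otherwise. Therefore $S=c_n$.

Now fix $T$ instead, with $|T|=j$. All such sets are equivalent under $M_n$,
so we take each tetrad to be $\la1111\ra$ on its support. The plane
$P=\la1111\ra^\perp/\la1111\ra$ has the orthonormal basis $1\ww\vv0$,
$1\vv\ww0$. In this basis the stabilizer $\la\ww\ra\times S_4$ of the tetrad
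maps onto $M_2$: double transpositions act trivially, $(123)$ is diagonal with
entries $\ww$ and $\vv$, and $(23)$ swaps the basis vectors. The codes
containing $T$ correspond to the Lagrangians of $P^j\oplus GF(4)^{n-4j}$.
So the sets of size $j$ contribute the average of $(-1)^{\cyc(g,T)}\Fix(g)$
over $(M_2\wr S_j)\times M_{n-4j}$. The product along a $k$-cycle of tetrads
is uniform in $M_2$, so this cycle has weight $-(p_k^2+p_{2k})t^{4k}/2$.
The exponential formula gives (\ref{C}).
\end{proof}

\section{The number of quaternary self-dual $[18,9]$ codes}
\label{Sec:18}

All series are now taken modulo $t^{19}$. The index $l$ and the parts of all
partitions are powers of 2. In (\ref{A}), a cycle of length $k$ and given
type has weight $t^k/(3k)$, and $j$ cycles of the same type carry a further
factor $1/j!$. We sort the cycles by the odd part $m$ of their length.

\paragraph{Cycles with $m=9$ or $15$.}
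If $\Fix(g)\ne0$, then each eigenvalue of order 1, 3, 9 or 27 has even
multiplicity, by Lemma \ref{lem:prod}. In the presence of a cycle with
$m=9$ or $15$, this forces dimension 18 and leaves the following cases.
\begin{center}
{\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Cycles & Contribution\\
\hline
one 18-cycle & $3/54$\\
two 9-cycles with the same $\varepsilon$ &
 $(3^3\cdot9^2+2\cdot513)/(2\cdot27^2)$\\
types $(1,9,1)$, $(1,3,\ww)$, $(1,3,\vv)$ and three more coordinates &
 $(1/27)(9/9)^2\cdot4$\\
type $(1,15,1)$ and three more coordinates & $(2^3/45)\cdot4$\\
type $(1,15,\varepsilon)$, $\varepsilon\ne1$, and the matching 3-cycle &
 $2\cdot(2/45)(9/9)$\\
\hline
\end{tabular}}
\end{center}
The three further coordinates must have eigenvalues $1,\ww,\vv$. They form
three 1-cycles or one 3-cycle, which explains the factor $3^3(1/27+1/9)=4$.
The total is $\frac{433}{135}t^{18}$. It is the same in (\ref{C}), because a
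term involving tetrads has $t$-degree greater than its dimension.
We omit these cycles from now on.

\paragraph{Cycles with $m=1$ or $3$.}
Let $x_l,y_l,z_l$ record Jordan blocks of size $l$ at $1,\ww,\vv$, and let
$\xi_l,\eta_l$ record those at the two orbits of primitive ninth roots of
unity. Then
\[
p_l=(x_l+y_l+z_l)/3,\qquad p_{3l}=(x_ly_lz_l+\xi_l+\eta_l)/3.
\]
Write $x_\lambda=\prod_i x_{\lambda_i}$. By Lemma \ref{lem:prod}, $\Phi$
becomes the linear map
\[
\la x_\lambda y_\mu z_\nu\xi_\rho\eta_\sigma\ra
=f_2(\lambda)f_2(\mu)f_2(\nu)f_8(\rho)f_8(\sigma).
\]

\paragraph{Cycles with $m=5,7,11,13,17$.}
Exactly one root of $X^m-\varepsilon$ is a cube root of unity. The others form
orbits of sizes $4$; $6$; $5,5$; $12$; $8,8$, respectively, and they occur
only in cycles with the same $m$ and $\varepsilon$. There is room for just one
11-cycle, which gives the factor 0. The other factors come from (\ref{sub}).
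Hence all cycles with $3\nmid m$ that have the eigenvalue 1 are accounted for by
\begin{align*}
W={}&\exp\Bigl(\sum_l\frac{x_lt^l}{3l}\Bigr)
\Bigl(1+\frac{2x_1}{15}t^5+\Bigl(\frac{19x_1^2}{450}+\frac{x_2}{10}\Bigr)t^{10}
+\Bigl(\frac{274x_1^3}{10125}+\frac{2x_1x_2}{25}\Bigr)t^{15}\Bigr)\\
&\times\Bigl(1+\frac{2x_1}{21}t^7
+\Bigl(\frac{67x_1^2}{882}+\frac{x_2}{14}\Bigr)t^{14}\Bigr)
\Bigl(1+\frac{2x_1}{39}t^{13}\Bigr)\Bigl(1+\frac{4x_1}{51}t^{17}\Bigr).
\end{align*}
The eigenvalues $\ww$ and $\vv$ give the same series in $y$ and in $z$.

\paragraph{All self-dual codes.}
For a partition $\mu$ with $m_l$ parts equal to $l$, put
\[
w_\mu=\prod_l(9l)^{m_l}m_l!,\qquad B_\mu=\la x_\mu W\ra,\qquad
E_\mu=\Bigl\la\xi_\mu\exp\sum_l\frac{\xi_lt^{3l}}{9l}\Bigr\ra.
\]
The only factor in (\ref{A}) that mixes different letters is
$\exp\sum_l x_ly_lz_lt^{3l}/(9l)$. Expanding it gives
\begin{equation}\label{A2}
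\sum_na_nt^n=E_\emptyset^2\sum_{|\mu|\le6}\frac{t^{3|\mu|}}{w_\mu}B_\mu^3
+\frac{433}{135}t^{18}.
\end{equation}

It remains to insert the values of $f_2$ and $f_8$. By (\ref{rec}),
$f_2(2^b1^{2k})=P_b(2^{2k+1})f_2(1^{2k})$, where
\begin{align*}
&P_0=P_1=1,\qquad P_2=1+3s,\qquad P_3=1+9s,\qquad P_4=1+45s+108s^2,\\
&P_5=1+165s+1188s^2,\qquad P_6=1+693s+24948s^2+57024s^3,\\
&P_7=1+2709s+357588s^2+2452032s^3,\\
&P_8=1+10965s+6078996s^2+208422720s^3+470790144s^4,\\
&P_9=1+43605s+94500756s^2+11880095040s^3+80505114624s^4.
\end{align*}
Larger parts are also removed by (\ref{rec}). A single $x_8$ or $x_{16}$ may
be replaced by $x_4$. In a monomial whose other factors are $x_1$ and $x_2$,
we may then substitute
\begin{gather*}
x_4\to x_2,\qquad x_4^2\to7x_2^2-6x_1^2,\qquad x_4^3\to19x_2^3-18x_2x_1^2,\\
x_4^4\to523x_2^4-2250x_2^2x_1^2+1728x_1^4,\qquad x_8^2\to127x_2^2-126x_1^2.
\end{gather*}
This gives Table \ref{Tab:B}. For example, the coefficient of $t^6$ in
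$B_\emptyset$ is
\[
\frac{891}{3^6\,6!}+\frac{27}{6\cdot3^4\,4!}+\frac{75}{72\cdot18}
+\frac{19}{6^3\,3!}+\frac{3}{12\cdot18}+\frac7{12\cdot6}
+\frac2{15}\cdot\frac33=\frac{26}{81}.
\]
The terms come from $1^6$, $21^4$, $2^21^2$, $2^3$, $41^2$, $42$, and a
5-cycle together with a 1-cycle.

\begin{table}[thbp]
\caption{Coefficients of $t^0,t^2,\ldots$ ($|\mu|$ even) or
$t,t^3,\ldots$ ($|\mu|$ odd) in $B_\mu$}
\label{Tab:B}
\begin{center}
{\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|cccccccccc|}
\hline
$\emptyset$&1&$\frac13$&$\frac29$&$\frac{26}{81}$&$\frac{101}{243}$&
 $\frac{466}{729}$&$\frac{6476}{3^8}$&$\frac{42509}{3^9}$&
 $\frac{384670}{3^{10}}$&$\frac{62228875}{3^{13}}$\\
$1$&1&$\frac13$&$\frac89$&$\frac{98}{81}$&$\frac{407}{243}$&
 $\frac{2566}{729}$&$\frac{72230}{3^8}$&&&\\
$1^2$&3&2&2&$\frac{131}{27}$&$\frac{748}{81}$&$\frac{1949}{81}$&
 $\frac{213866}{3^7}$&$\frac{5068366}{3^8}$&&\\
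$2$&1&$\frac43$&$\frac{14}9$&$\frac{125}{81}$&$\frac{854}{243}$&
 $\frac{6295}{729}$&$\frac{161816}{3^8}$&$\frac{2157056}{3^9}$&&\\
$1^3$&9&7&$\frac{64}3$&$\frac{538}9$&$\frac{16742}{81}$&&&&&\\
$21$&1&$\frac{13}3$&$\frac{56}9$&$\frac{1034}{81}$&$\frac{9386}{243}$&&&&&\\
$1^4$&27&54&106&473&$\frac{20999}9$&$\frac{1610129}{81}$&&&&\\
$21^2$&3&14&34&$\frac{1859}{27}$&$\frac{22327}{81}$&$\frac{39283}{27}$&&&&\\
$2^2$&7&$\frac{22}3$&$\frac{110}9$&$\frac{2729}{81}$&$\frac{22265}{243}$&
 $\frac{285901}{729}$&&&&\\
$4$&1&$\frac43$&$\frac{32}9$&$\frac{341}{81}$&$\frac{2339}{243}$&
 $\frac{17779}{729}$&&&&\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|c|cccc||c|c||c|cc|}
\hline
$1^5$&297&759&3872&&$1^7$&38313&$1^8$&114939&3294918\\
$21^3$&9&151&$\frac{1408}3$&&$21^5$&297&$21^6$&891&63558\\
$2^21$&25&$\frac{85}3$&$\frac{1232}9$&&$2^21^3$&873&$2^21^4$&2619&20358\\
$41$&1&$\frac{13}3$&$\frac{128}9$&&$2^31$&73&$2^31^2$&219&4070\\
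$1^6$&891&6534&36234&382745&$41^3$&9&$2^4$&523&$\frac{6178}3$\\
$21^4$&27&486&3562&20121&$421$&25&$41^4$&27&486\\
$2^21^2$&75&182&570&$\frac{91619}{27}$&&&$421^2$&75&182\\
$2^3$&19&$\frac{298}3$&$\frac{2882}9$&$\frac{85193}{81}$&&&
 $42^2$&19&$\frac{298}3$\\
$41^2$&3&14&58&$\frac{3587}{27}$&&&$4^2$&31&$\frac{118}3$\\
$42$&7&$\frac{22}3$&$\frac{182}9$&$\frac{6185}{81}$&&&$8$&1&$\frac43$\\
\hline
\end{tabular}}
\end{center}
\end{table}

Likewise, $f_8$ has the value 1 at $2$ and $4$; 9 at $1^2$, $21^2$ and
$41^2$; 73 at $2^2$ and $42$; 4617 at $1^4$ and $21^4$; 4105 at $2^3$;
41481 at $2^21^2$; and 151294473 at $1^6$. Thus
\[
E_\emptyset=1+\tfrac19t^6+\tfrac{14}{81}t^{12}+\tfrac{11194}{10935}t^{18},
\qquad
E_\emptyset^2=1+\tfrac29t^6+\tfrac{29}{81}t^{12}+\tfrac{22808}{10935}t^{18}.
\]
The sum over $\mu$ in (\ref{A2}) is shown in the upper half of Table
\ref{Tab:S}. We obtain
\begin{equation}\label{A3}
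\sum_na_nt^n=1+t^2+t^4+2t^6+3t^8+5t^{10}+10t^{12}+21t^{14}+55t^{16}+245t^{18}.
\end{equation}
In particular, the last coefficient is
\[
\frac{2591764}{10935}+\frac29\cdot\frac{749}{81}+\frac{29}{81}\cdot\frac{16}9
+\frac{22808}{10935}+\frac{433}{135}=245.
\]

\begin{table}[thbp]
\caption{The sums over $\mu$ in (\ref{A2}) (above) and in (\ref{D}) with
$\nu=\emptyset$ (below)}
\label{Tab:S}
\begin{center}
{\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|cccccccccc|}
\hline
$|\mu|$&$1$&$t^2$&$t^4$&$t^6$&$t^8$&$t^{10}$&$t^{12}$&$t^{14}$&$t^{16}$&
 $t^{18}$\\
\hline
0&1&1&1&$\frac{13}9$&$\frac{19}9$&$\frac{10}3$&$\frac{437}{81}$&
 $\frac{863}{81}$&$\frac{2263}{81}$&$\frac{302999}{2187}$\\
1&&&&$\frac19$&$\frac19$&$\frac13$&$\frac{49}{81}$&$\frac{91}{81}$&
 $\frac{194}{81}$&$\frac{4601}{729}$\\
2&&&&$\frac29$&$\frac59$&$\frac{10}9$&$\frac{193}{81}$&$\frac{415}{81}$&
 $\frac{112}9$&$\frac{9463}{243}$\\
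3&&&&&&&$\frac{14}{81}$&$\frac{38}{81}$&$\frac{158}{81}$&
 $\frac{15266}{2187}$\\
4&&&&&&&$\frac{56}{81}$&$\frac{215}{81}$&$\frac{239}{27}$&
 $\frac{8078}{243}$\\
5&&&&&&&&&&$\frac{23287}{3645}$\\
6&&&&&&&&&&$\frac{72218}{10935}$\\
\hline
Total&1&1&1&$\frac{16}9$&$\frac{25}9$&$\frac{43}9$&$\frac{749}{81}$&
 $\frac{1622}{81}$&$\frac{4340}{81}$&$\frac{2591764}{10935}$\\
\hline\hline
0&1&1&0&$-\frac59$&$-\frac59$&0&$\frac{26}{81}$&$\frac{98}{81}$&
 $\frac{31}9$&$\frac{46634}{2187}$\\
1&&&&&&&&&&0\\
2&&&&$\frac29$&$\frac29$&0&$-\frac{28}{81}$&$-\frac{64}{81}$&$-\frac89$&
 $-\frac{101}{729}$\\
3&&&&&&&&&&$\frac{14}{81}$\\
4&&&&&&&$\frac{56}{81}$&$\frac{155}{81}$&$\frac{31}9$&$\frac{3896}{729}$\\
5&&&&&&&&&&$\frac85$\\
6&&&&&&&&&&$\frac{72218}{10935}$\\
\hline
Total&1&1&0&$-\frac13$&$-\frac13$&0&$\frac23$&$\frac73$&6&
 $\frac{14137}{405}$\\
\hline
\end{tabular}}
\end{center}
\end{table}

\paragraph{Codes with no word of weight 4.}
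Only the extra terms with $k\le4$ in (\ref{C}) matter. The one with $k=3$
gives the factor $1-(p_3^2+p_6)t^{12}/6$. Let $\Omega$ be the product of all
the other factors. For $k=l=1,2,4$, the square $p_l^2$ mixes the letters
$x,y,z$. They are separated again by the identity
\[
\tau^3xyz-\tau^4(xy+yz+zx)=\tau^3(x-\tau)(y-\tau)(z-\tau)-\tau^5(x+y+z)+\tau^6,
\]
applied to $x_l,y_l,z_l$ and $\tau=t^l$, and divided by $9l$.
Accordingly, put $\kappa=\exp(t^6/9+t^{12}/18)$ and
\[
W_\mu=W\exp\Bigl(-\sum_{l=1,2,4}
\frac{(x_l^2+3x_{2l})t^{4l}+2x_lt^{5l}}{18l}\Bigr)
\prod_i(x_{\mu_i}-t^{\mu_i}).
\]
The expansion that gave (\ref{A2}) now gives
$\la x_\nu y_\nu z_\nu\xi_\rho\eta_\sigma\Omega\ra=D_\nu E_\rho E_\sigma$,
where
\begin{equation}\label{D}
D_\nu=\kappa\sum_{|\mu|\le6}\frac{t^{3|\mu|}}{w_\mu}\la x_\nu W_\mu\ra^3.
\end{equation}
On multiplying out, each $\la x_\nu W_\mu\ra$ becomes a combination of the
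series in Table \ref{Tab:B}. For example,
$\la W_\emptyset\ra=B_\emptyset-t^4(B_{1^2}+3B_2)/18-t^5B_1/9+O(t^8)$, whose
coefficient of $t^6$ is $\frac{26}{81}-\frac13-\frac19=-\frac{10}{81}$.
The series $\la W_\mu\ra$ are listed in Table \ref{Tab:W}, except for
$|\mu|=6$, where only the constant term $f_2(\mu)$ is needed.

\begin{table}[thbp]
\caption{Coefficients of $t^0,t^2,\ldots$ ($|\mu|$ even) or
$t,t^3,\ldots$ ($|\mu|$ odd) in $\la W_\mu\ra$}
\label{Tab:W}
\begin{center}
{\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|cccccccccc|}
\hline
$\emptyset$&1&$\frac13$&$-\frac19$&$-\frac{10}{81}$&$-\frac{25}{243}$&
 $\frac{37}{729}$&$\frac{248}{3^8}$&$\frac{6833}{3^9}$&
 $\frac{54391}{3^{10}}$&$\frac{10456051}{3^{13}}$\\
$1$&0&0&0&0&$-\frac13$&&&&&\\
$1^2$&3&1&$-\frac13$&$-\frac{37}{27}$&$-\frac{214}{81}$&$-\frac{584}{243}$&
 $-\frac{1183}{3^7}$&&&\\
$2$&1&$\frac13$&$-\frac19$&$-\frac{37}{81}$&$-\frac{214}{243}$&
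 $-\frac{584}{729}$&$\frac{3191}{3^8}$&&&\\
$1^3$, $21$&0&3&&&&&&&&\\
$1^4$&27&36&33&$-\frac{19}3$&&&&&&\\
$21^2$&3&10&$\frac{35}3$&$\frac{233}{27}$&&&&&&\\
$2^2$&7&$\frac{16}3$&$\frac{29}9$&$\frac{335}{81}$&&&&&&\\
$4$&1&$\frac43$&$\frac{11}9$&$\frac{143}{81}$&&&&&&\\
$1^5$&162&&&&&&&&&\\
$2^21$&18&&&&&&&&&\\
$21^3$, $41$&0&&&&&&&&&\\
\hline
\end{tabular}}
\end{center}
\end{table}

We multiply the lower total in Table \ref{Tab:S} by
$\kappa E_\emptyset^2=1+\frac13t^6+\frac49t^{12}+\frac{869}{405}t^{18}$
and find
\[
\la\Omega\ra=1+t^2+t^{12}+\tfrac83t^{14}+6t^{16}+\tfrac{5012}{135}t^{18}.
\]
For the term with $k=3$ it suffices to work modulo $t^7$. There
\begin{align*}
D_\emptyset&=1+t^2-\tfrac29t^6,& E_\emptyset&=1+\tfrac19t^6,\\
D_1&=4t^3+O(t^5),& E_1&=t^3,\\
D_{1^2}&=27+54t^2+36t^4+118t^6,& E_{1^2}&=9+29t^6,\\
D_2&=1+4t^2+6t^4+\tfrac{196}9t^6,& E_2&=1+\tfrac{37}9t^6,
\end{align*}
and so
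\begin{align*}
\la p_3^2\Omega\ra&=\tfrac19\bigl(D_{1^2}E_\emptyset^2+4D_1E_1E_\emptyset
+2D_\emptyset(E_1^2+E_{1^2}E_\emptyset)\bigr)=5+8t^2+4t^4+22t^6,\\
\la p_6\Omega\ra&=\tfrac13\bigl(D_2E_\emptyset^2
+2D_\emptyset E_2E_\emptyset\bigr)=1+2t^2+2t^4+10t^6.
\end{align*}
Therefore
\begin{equation}\label{C3}
\sum_nc_nt^n=\la\Omega\ra-\frac{t^{12}}6\la(p_3^2+p_6)\Omega\ra
+\frac{433}{135}t^{18}=1+t^2+t^{14}+5t^{16}+35t^{18}.
\end{equation}

\paragraph{Minimum weights.}
In a self-dual code, a word of weight 2 spans a direct summand equivalent to
$\la11\ra$, and any two such summands are interchanged by an automorphism.
So adding $\la11\ra$ is a bijection from the classes of length $n-2$ to those
of length $n$ and minimum weight 2. For $n=18$ there are $a_{16}=55$ of them.

Let $b_n$ be the number of classes with no word of weight 2 or 4, so that
$b_0=1$. The same bijection gives $c_n=b_n+b_{n-2}$. By (\ref{C3}),
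\[
b_2=\cdots=b_{12}=0,\qquad b_{14}=1,\qquad b_{16}=4,\qquad b_{18}=31.
\]
Hence $245-55-31=159$ classes of length 18 have minimum weight 4.

To divide up the remaining 31 classes we quote two earlier results.
By \cite{MOSW}, the minimum weight at length 18 is at most 8. This bound is
attained by the code $S_{18}$ spanned by the cyclic shifts of
\[
(1,\ww,\vv,\ww,\ww,\ww,\vv,\vv,\vv,\vv,\vv,\vv,\ww,\ww,\ww,\vv,\ww),
\]
each extended by an entry 1. By \cite{Huffman}, every self-dual $[18,9,8]$
code is equivalent to $S_{18}$ or to its conjugate. With the positions numbered
from 0, the permutation $i\mapsto2i\pmod{17}$ takes the displayed word to its
conjugate, so these two codes are equivalent. We have proved the following.

\begin{thm}[{\cite[Theorem 6]{HLMT}}]
The Hermitian self-dual codes of length $18$ over $GF(4)$ fall into $245$
equivalence classes. The numbers of classes of minimum weight $2$, $4$, $6$
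and $8$ are $55$, $159$, $30$ and $1$, respectively.
\end{thm}

The arithmetic admits two checks. Every coefficient in (\ref{A3}) and
(\ref{C3}) must come out as an integer. Moreover, the values of $a_n$ and
$b_n$ for $n\le16$ agree with the classifications in \cite{MOSW,CPS}, which
were not used.

\section{Generalized Hadamard matrices and self-dual codes}
\label{Sec:H}

In this section $\ww$ is a complex primitive cube root of unity, and $GF(4)$
is identified with $\ZZ[\ww]/2\ZZ[\ww]$. A generalized Hadamard matrix
$H(n/3,3)$ is an $n\times n$ matrix $H$ with entries in $\{1,\ww,\ww^2\}$ such
that $HH^*=nI$, where $H^*$ is the conjugate transpose.

The theorem below is proved in \cite{HLMT} by finding the size of the code
from the elementary divisors of $H$. Real analogues are obtained from
elementary divisors in \cite[Lemma 3]{MT} and from the determinant in
\cite[Theorem 2]{EVY}. The following argument does not need the size of the
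code. It is elementary enough that it may be folklore.

\begin{thm}[{\cite[Theorem 5]{HLMT}}]
If $n\equiv2\pmod4$, then the rows of a generalized Hadamard matrix
$H=H(n/3,3)$, read modulo $2$, span a Hermitian self-dual code $C$ of minimum
weight at least $4$.
\end{thm}
\begin{proof}
A vector $x\in\ZZ[\ww]^n$ reduces to a word of $C^\perp$ exactly when
$xH^*=2y$ for some $y\in\ZZ[\ww]^n$. The rows of $H$ satisfy this condition,
since $n$ is even. Conversely, $H^*H=nI$, so multiplying the condition by $H$
gives $(n/2)x=yH$. As $n/2$ is odd, $x$ reduces to a word of $C$.
Thus $C=C^\perp$.

All weights in $C$ are even. A word of weight 2 in $C^\perp$ would make two
columns of $H$ proportional modulo 2. The cube roots of unity are distinct
modulo 2, so these columns would be proportional over the complex numbers,
contrary to $H^*H=nI$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CPS} J. H. Conway, V. Pless and N. J. A. Sloane,
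Self-dual codes over $GF(3)$ and $GF(4)$ of length not exceeding 16,
{\em IEEE Trans. Inform. Theory} {\bf 25} (1979), 312--322.

\bibitem{EVY} T. Etzion, A. Vardy and E. Yaakobi,
Coding for the Lee and Manhattan metrics with weighing matrices,
arXiv:1210.5725.

\bibitem{HLMT} M. Harada, C. Lam, A. Munemasa and V. D. Tonchev,
Classification of generalized Hadamard matrices $H(6,3)$ and quaternary
Hermitian self-dual codes of length 18, arXiv:1007.2555.

\bibitem{HM} M. Harada and A. Munemasa,
Classification of quaternary Hermitian self-dual codes of length 20,
arXiv:1012.0898.

\bibitem{Hou} X.-D. Hou,
On the number of inequivalent binary self-orthogonal codes,
arXiv:math/0702110.

\bibitem{Huffman} W. C. Huffman,
Characterization of quaternary extremal codes of lengths 18 and 20,
{\em IEEE Trans. Inform. Theory} {\bf 43} (1997), 1613--1616.

\bibitem{LOS} P. H. J. Lampio, P. R. J. \"Osterg{\aa}rd and F. Sz\"oll\H{o}si,
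Orderly generation of Butson Hadamard matrices, arXiv:1707.02287.

\bibitem{MOSW} F. J. MacWilliams, A. M. Odlyzko, N. J. A. Sloane and
H. N. Ward, Self-dual codes over $GF(4)$,
{\em J. Combin. Theory Ser. A} {\bf 25} (1978), 288--318.

\bibitem{MT} A. Munemasa and H. Tamura,
The codes and the lattices of Hadamard matrices, arXiv:1006.2414.

\bibitem{RS} E. M. Rains and N. J. A. Sloane,
Self-dual codes, arXiv:math/0208001.

\bibitem{SVP} J. Shen and R. Van Peski,
Groups with pairings, Hall modules, and Hall--Littlewood polynomials,
arXiv:2504.12405.

\bibitem{Slepian} D. Slepian, Some further theory of group codes,
{\em Bell System Tech. J.} {\bf 39} (1960), 1219--1252.

\bibitem{Taylor} D. E. Taylor,
{\em The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\bibitem{Wall} G. E. Wall,
On the conjugacy classes in the unitary, symplectic and orthogonal groups,
{\em J. Austral. Math. Soc.} {\bf 3} (1963), 1--62.

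\end{thebibliography}

\end{document}
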